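\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym,amsfonts}

\title{On the canonical degree of open surfaces and of stable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{question}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{abstract}
Let $X$ be a normal stable surface whose canonical map is generically finite of degree $d$. Suppose that the non-rational singularities of $X$ have multiplicity at most $m$, where $m\ge 12$. We extend to $X$ the theorems of Persson, Beauville and Xiao on smooth surfaces:

1) One has $d\le 3m$, and this is sharp for every $m$. A bound of the same form holds for the logarithmic canonical map of an open surface.

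2) One has $d\le 8$ once $p_g(X)$ is large in terms of $m$. If $m$ is not fixed, then every pair $(p_g,d)$ with $p_g\ge 4$ occurs.
\end{abstract}
\maketitle

\section{\bf Introduction}

All varieties in this paper are defined over $\C$.

If the canonical map of a smooth projective surface is generically finite, then its degree is at most $36$ (\cite{Per}, \cite{Bea}), and at most $8$ when $p_g>132$ (\cite{X2}). Our aim is to determine what becomes of these bounds for normal stable surfaces, and to treat open surfaces along the way.

A {\it normal stable surface} is a normal projective surface $X$ with log canonical singularities and with $K_X$ ample. Its canonical map is defined by $H^0(X,\omega_X)$, and $p_g(X)=h^0(X,\omega_X)$. A {\it log surface} $(Y,B)$ consists of a smooth projective surface $Y$ and a possibly empty semistable curve $B\subset Y$. This means that $B$ is reduced and nodal, and that each smooth rational component of $B$ meets the rest of $B$ in at least two points. The logarithmic canonical map of any smooth quasi-projective surface is the map $\Phi_{|K_Y+B|}$ of a log surface (see \ref{notation}).

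Our first result is the optimal bound for the degree.

\begin{thm}\label{main}
Let $m\ge 12$ be an integer.

(1) Let $(Y,B)$ be a log surface such that every connected component of $B$ has self-intersection at least $-m$. Put $p=h^0(K_Y+B)$. If $\Phi_{|K_Y+B|}$ is generically finite of degree $d$, then
$$d\le \frac{3m}{4}\cdot\frac{p+1}{p-2}\le 3m.$$

(2) The same inequalities, with $p=p_g(X)$, hold for the canonical map of a normal stable surface $X$ whose non-rational singularities have multiplicity at most $m$.

(3) In both cases the value $d=3m$ is attained for every $m$. In (2) it is attained by a Gorenstein surface.
\end{thm}

\begin{rem}
1) For $B=0$ and $m=12$ this is the bound of Persson and Beauville, and our proof of the upper bound follows their scheme. Smooth surfaces with $d=36$ exist (see \cite{Rit}). We refer to \cite{MP} for a survey of the smooth case.

2) The bound $36$ therefore survives up to multiplicity $12$ and fails from multiplicity $13$ on.

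3) The geography of log surfaces and of stable surfaces was studied by Sakai \cite{Sak}, Tsunoda--Zhang \cite{TZ}, Blache \cite{Bla} and Liu--Rollenske \cite{LR}. It is known that the inequality $K^2\le 9\chi$, on which the classical bound rests, fails for stable surfaces (see \cite{LR}). We do not know of an earlier sharp bound for the canonical degree in either setting.

4) The extremal surfaces come from cyclic covers of Hirzebruch's non-compact ball quotient \cite{Hir}. These covers are not new: covers of this ball quotient with a controlled number of cusps appear in \cite{DS} and \cite{Sto}. What we add is the computation of their canonical maps.
\end{rem}

Our second result concerns large geometric genus. Xiao's bound persists unchanged, but the point from which it holds must depend on the singularities.

\begin{thm}\label{large}
(1) For every $m\ge 12$ there is an integer $N(m)$ with the following property. Let $X$ be a normal stable surface whose non-rational singularities have multiplicity at most $m$. If $p_g(X)\ge N(m)$ and the canonical map of $X$ is generically finite, then its degree is at most $8$.

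(2) For all integers $p\ge 4$ and $d\ge 1$ there is a normal Gorenstein stable surface $X$ with $p_g(X)=p$ whose canonical map is generically finite of degree $d$.
\end{thm}

The number $8$ is optimal already for smooth surfaces, by examples in \cite{Bea}. Our proof does not give an explicit value of $N(m)$.

\section{\bf Proof of Theorem \ref{main}}

\begin{setup}\label{notation}{\bf Notation and first reductions.}
Let $(Y,B)$ be a log surface and set $D=K_Y+B$. Let $B_1,\dots,B_k$ be the connected components of $B$, and let $g_i$ be the arithmetic genus of $B_i$. Semistability says exactly that $D\cdot C\ge 0$ for every irreducible component $C$ of $B$. Since $D\cdot B_i=2g_i-2$, we have $g_i\ge 1$. We put
$$p=h^0(D),\qquad \chi=\chi(\OO_Y),\qquad \gamma=\sum_{i=1}^k(g_i-1)\ge 0.$$
Taking residues along $B$ gives an exact sequence
\begin{equation}\label{residue}
0\to H^0(K_Y)\to H^0(D)\to \bigoplus_{i=1}^k H^0(\omega_{B_i})\to H^1(K_Y).
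\end{equation}

{\it Open surfaces.} Write a smooth quasi-projective surface as $Y\setminus B'$, where $B'$ has normal crossings. A smooth rational component $C$ meeting the rest of $B'$ in at most one point satisfies $(K_Y+B')\cdot C<0$. So it can be removed from $B'$ without changing $H^0(K_Y+B')$. After finitely many such steps we reach a log surface with the same logarithmic canonical map.

{\it Stable surfaces.} Let $X$ be a normal stable surface and let $\pi:Y\to X$ be its minimal resolution. The non-rational singularities of $X$ are simple elliptic singularities or cusps (\cite[Chapter 4]{KM}). The reduced exceptional curve $B_i$ over such a point is a smooth elliptic curve, a nodal rational curve or a cycle of smooth rational curves. The point is Gorenstein of multiplicity $\max\{2,-B_i^2\}$ (\cite{Lau}), and $K_Y+B_i=\pi^*K_X$ near $B_i$. At all other points one has $\pi_*\omega_Y=\omega_X$. Hence, with $B=\sum B_i$,
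$$H^0(X,\omega_X)=H^0(Y,K_Y+B).$$
We call $(Y,B)$ the {\it log surface of $X$}. It has $g_i=1$ for all $i$.
\end{setup}

\begin{lem}\label{nef}
Let $(Y,B)$ be a log surface with $D$ big. By successively contracting $(-1)$-curves disjoint from $B$, one obtains a log surface on which $D$ is nef. This does not change $H^0(D)$, $\chi$, $g_i$ or $B_i^2$.
\end{lem}
\begin{proof}
Let $C$ be an irreducible curve with $D\cdot C<0$. It is not a component of $B$, and $C^2<0$ because $D$ is big. Moreover $K_Y\cdot C\le D\cdot C<0$. So $C$ is a $(-1)$-curve and $B\cdot C=0$. Contracting $C$ preserves the listed data and lowers the Picard number.
\end{proof}

The next lemma takes the place of the inequality $\chi\le p_g+1$ for compact surfaces.

\begin{lem}\label{chi}
Let $(Y,B)$ be a log surface with $D$ big. Then
$$\chi+\gamma\ge 0\qquad\text{and}\qquad \chi+\gamma+k\le p+1.$$
\end{lem}
\begin{proof}
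The first inequality is clear if $\chi\ge 0$. If $\chi<0$, then $Y$ is birationally ruled over a curve of genus $b=1-\chi$. As $D$ is big, some component of $B$ dominates this curve. The connected component $B_i$ containing it has $g_i\ge b$, so $\gamma\ge b-1=-\chi$.

By (\ref{residue}) we have $p\ge p_g(Y)+\sum g_i-q(Y)=\chi-1+\gamma+k$. This is the second inequality.
\end{proof}

\begin{prop}\label{volume}
Let $(Y,B)$ be a log surface with $D$ nef and big. Assume that $B_i^2\ge -m$ for all $i$, where $m\ge 12$. Then
$$D^2\le 9\chi+\frac92\gamma+\frac34mk\le\frac{3m}{4}(p+1).$$
\end{prop}
\begin{proof}
Let $r$ be the number of nodes of $B$, and let $e$ denote the topological Euler number. From $D\cdot B=2\gamma$ we get
$$K_Y^2=D^2-4\gamma+B^2,\qquad e(B)=-2\gamma+r.$$
Since $D$ is nef and big, the logarithmic Miyaoka--Yau inequality (\cite{Sak}, \cite{Miy}) gives $D^2\le 3e(Y\setminus B)$. By Noether's formula,
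$$12\chi=K_Y^2+e(B)+e(Y\setminus B)\ge \frac43D^2-6\gamma+B^2+r.$$
As $B^2+r\ge -mk$, the first inequality follows. Using $\gamma\ge0$, $9\le\frac34m$ and Lemma \ref{chi}, we find
$$9\chi+\frac92\gamma+\frac34mk\le 9(\chi+\gamma)+\frac34mk\le\frac{3m}{4}(\chi+\gamma+k)\le\frac{3m}{4}(p+1).$$
\end{proof}

We now prepare the examples.

\begin{setup}\label{config}{\bf Configurations of elliptic curves.}
Let $A$ be an abelian surface, and let $T=T_1+\dots+T_k$ be a sum of distinct elliptic curves on $A$, not all translates of one another. Then $T$ is ample, and two components of $T$ are transversal wherever they meet. Let $\sigma:Y\to A$ be the blow-up of all singular points $P$ of $T$, with exceptional curves $R_P$. Let $B=\sum B_i$ be the strict transform of $T$. The $B_i$ are disjoint elliptic curves, and $-B_i^2>0$ is the number of points $P$ on $T_i$. We have
$$D=K_Y+B\sim B+\sum_P R_P.$$
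One computes $D\cdot B_i=0$ and $D\cdot R_P={\rm mult}_P(T)-1>0$. Every other curve meets $\sigma^{-1}(T)$, and so has positive degree with respect to $D$. Thus $D$ is nef and big. It is semiample by the abundance theorem for log canonical surface pairs (\cite{Fuj}). The associated birational morphism contracts exactly the curves $B_i$.

Its image $X(T)$ is therefore a normal Gorenstein stable surface with $k$ simple elliptic singularities, and $(Y,B)$ is the log surface of $X(T)$.
\end{setup}

The following lemma raises the canonical degree by \'etale covers which leave $p_g$ unchanged. A similar device is behind Hacon's non-Gorenstein $3$-folds of unbounded canonical degree \cite{Hac}.

\begin{lem}\label{cover}
(1) One has $p_g(X(T))=k-1$.

(2) Let $\tau:A'\to A$ be an isogeny of degree $n$ such that every $\tau^{-1}(T_i)$ is connected, and put $T'=\tau^{-1}(T)$. Then the canonical map of $X(T')$ is the composite of $\tau$ with the canonical map of $X(T)$. The self-intersections of the boundary curves are multiplied by $n$.
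\end{lem}
\begin{proof}
The last map of (\ref{residue}) is dual to the restriction map
$$H^1(\OO_A)\longrightarrow\bigoplus_i H^1(\OO_{T_i}).$$
If $T_i$ and $T_j$ are not translates, then $H^1(\OO_A)\to H^1(\OO_{T_i})\oplus H^1(\OO_{T_j})$ is an isomorphism. So the map has rank $2$, and $h^0(D)=1+k-2$. This is (1).

The log surface of $X(T')$ is the pull-back of $(Y,B)$ by the \'etale map $\tau$. The divisor $T'$ again has $k$ components. By (1), the injective pull-back map on sections of $D$ is an isomorphism. This gives (2).
\end{proof}

\begin{setup}\label{hirz}{\bf Hirzebruch's configuration.}
Let $\zeta=e^{\pi i/3}$, $E=\C/\Z[\zeta]$ and $A=E\times E$, with coordinates $(x,y)$. Following \cite{Hir}, consider
$$T_1=\{x=0\},\quad T_2=\{y=0\},\quad T_3=\{y=x\},\quad T_4=\{y=\zeta x\},$$
and put $T^0=T_1+T_2+T_3+T_4$. Since $\zeta$ and $1-\zeta$ are units, any two of these curves meet only at the origin. So $Y$ is the blow-up of $A$ at one point, with exceptional curve $R$, and
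$$B_i^2=-1,\qquad D\cdot R=3,\qquad D^2=3,\qquad h^0(D)=3.$$
By the proof of Lemma \ref{cover}(1), the residue vectors of the sections of $D$ form a plane in $\bigoplus H^0(\omega_{B_i})\cong\C^4$, and a nonzero vector of this plane has at most one zero coordinate.
\end{setup}

\begin{lem}\label{three}
The canonical map $\Phi_0$ of $X(T^0)$ is a morphism of degree $3$ onto $\PP^2$.
\end{lem}
\begin{proof}
It suffices to show that $|D|$ has no base point. The form $dx\wedge dy$ is a section of $D$ with divisor $B+R$, so all base points lie on $B\cup R$.

For each $i$ there is a section $s_i$ whose residue is zero on $B_i$ and nonzero on the other three curves. A nonzero section of $D|_{B_j}\cong\OO_{B_j}$ vanishes nowhere. Hence there is no base point on $B$. Looking at the points $R\cap B_1$ and $R\cap B_2$, we also see that $s_1|_R$ and $s_2|_R$ are linearly independent sections of $\OO_{\PP^1}(3)$. So the base locus consists of at most two points of $R$.

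Use the slope $t=y/x$ as a coordinate on $R$. The automorphisms
$$(x,y)\mapsto(x-y,\,x),\qquad (x,y)\mapsto(x,\,x+\zeta^2y)$$
of $A$ act on $R$ by $t\mapsto 1/(1-t)$ and $t\mapsto 1+\zeta^2t$. Both permute the slopes $\infty,0,1,\zeta$, so both preserve $T^0$ and the base locus of $|D|$. They have order $3$ on $R$, so they fix each base point. The fixed points of the first are $\zeta$ and $\bar\zeta$, and those of the second are $\infty$ and $1/(1-\zeta^2)$. These four points are distinct. Thus the base locus is empty.
\end{proof}

\begin{lem}\label{isogeny}
For every $n\ge 1$ there is an isogeny $\tau_n:A_n\to A$ of degree $n$ under which every translate of each of $T_1,\dots,T_4$ has connected preimage.
\end{lem}
\begin{proof}
Let $\Lambda=H_1(A,\Z)$ and $\Lambda_i=H_1(T_i,\Z)$. Each $\Lambda_i$ is a primitive sublattice of rank $2$. We need a homomorphism $\Lambda\to\Z/n$ which is surjective on each $\Lambda_i$.

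For a prime $\ell$, at most $4(\ell^2-1)+1<\ell^4$ homomorphisms $\Lambda\to\Z/\ell$ vanish on some $\Lambda_i$. So we can choose one, say $\lambda_\ell$, which vanishes on none. By the Chinese remainder theorem there is a homomorphism $\Lambda\to\Z/n$ which reduces to $\lambda_\ell$ for every prime $\ell$ dividing $n$. It has the required property.
\end{proof}

\begin{setup}{\bf Proof of Theorem \ref{main}.}
(1) Since $\Phi_{|D|}$ is generically finite, $D$ is big and $p\ge 3$. By Lemma \ref{nef} we may assume that $D$ is nef. On a resolution of the base locus, write the pull-back of $D$ as $M+Z$, where $|M|$ is the free moving part and $Z\ge 0$. The image of $\Phi_{|D|}$ is a nondegenerate surface in $\PP^{p-1}$, so its degree is at least $p-2$. As $D$ and $M$ are nef, Proposition \ref{volume} gives
$$d(p-2)\le M^2\le D^2\le\frac{3m}{4}(p+1).$$
Finally, $(p+1)/(p-2)\le 4$ for $p\ge 3$.

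(2) Apply (1) to the log surface of $X$.

(3) Let $X_m=X(\tau_m^{-1}(T^0))$. By Lemmas \ref{cover}, \ref{three} and \ref{isogeny}, its canonical map has degree $3m$, and its log surface has four boundary curves of self-intersection $-m$. So its singularities are four simple elliptic points of multiplicity $m$. \qed
\end{setup}

\begin{rem}
Suppose that $m>12$ and $d=3m$ in Theorem \ref{main}(1). Then all the inequalities above are equalities. Hence $p=3$, $\chi=\gamma=r=0$ and $k=4$. That is, $B$ consists of four disjoint smooth elliptic curves of self-intersection $-m$. Moreover the model of Lemma \ref{nef} satisfies $D^2=3e(Y\setminus B)$.
\end{rem}

\section{\bf Stable surfaces of large geometric genus}

\begin{setup}\label{known}{\bf Known results for smooth surfaces.}
Let $S$ be a smooth minimal surface of general type. We shall use the following facts.

(a) If $\Phi_{|K_S|}$ is generically finite and $p_g(S)>132$, then its degree is at most $8$ (\cite{X2}).

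(b) If $|K_S|$ is composed with a pencil, then $q(S)\le 2$ and the base of the pencil has genus at most $1$ (\cite{X1}).

(c) If $|K_S|$ is composed with a pencil and $\chi(\OO_S)\ge 21$, then the pencil has no base point and its general member has genus at most $5$ (\cite{Bea}).
\end{setup}

\begin{lem}\label{degree}
Let $\sigma:Y\to Y'$ be a birational morphism of smooth projective surfaces, and let $G\subset Y$ be a connected reduced curve of positive arithmetic genus. Then $\sigma_*G\ne 0$ and $K_{Y'}\cdot\sigma_*G\le K_Y\cdot G$.
\end{lem}
\begin{proof}
The positive-dimensional fibers of $\sigma$ are trees of smooth rational curves, so $G$ is not contracted. Factor $\sigma$ into contractions of $(-1)$-curves. At each step the image $G'$ of $G$ is a connected reduced curve, different from the curve $R$ about to be contracted. Hence $R\cdot G'\ge 0$, whether or not $R$ is a component of $G'$. The contraction lowers the canonical degree by $R\cdot G'$.
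\end{proof}

We first treat the case in which many canonical forms of $X$ are regular on the resolution.

\begin{prop}\label{regular}
Let $m\ge 12$, and let $(Y,B)$ be a log surface with $g_i=1$ and $B_i^2\ge -m$ for all $i$. Assume that $\Phi_{|D|}$ is generically finite of degree $d$. If $p_g(Y)>9m+24$, then $d\le 8$.
\end{prop}
\begin{proof}
Note that $p_g(Y)>132$, and that $\Phi_{|K_Y|}$ factors through $\Phi_{|D|}$. Let $\sigma:Y\to S$ be the map to the minimal model.

{\bf Case 1.} $\Phi_{|K_Y|}$ is generically finite. Then $d\le\deg\Phi_{|K_Y|}\le 8$ by \ref{known}(a).

{\bf Case 2.} $|K_Y|$ is composed with a pencil. Then $S$ is either properly elliptic or of general type. In the second case $\chi(\OO_S)\ge p_g(S)-1\ge21$ by \ref{known}(b), so \ref{known}(c) applies. In both cases the pencil is a fibration $f$ on $S$, whose general fiber $F$ satisfies
$$K_S\equiv aF+Z,\qquad a\ge p_g(Y)-1,\qquad Z\ge 0,\qquad Z\cdot F=K_S\cdot F\le 8.$$

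Suppose that a component $C$ of some $\sigma_*B_i$ has $F\cdot C>0$. Since $K_S$ is nef, Lemma \ref{degree} gives
$$K_S\cdot C\le K_Y\cdot B_i=-B_i^2\le m.$$
By adjunction $C^2\ge -m-2$. The coefficient of $C$ in $Z$ is at most $Z\cdot F\le 8$, so $Z\cdot C\ge -8(m+2)$. Therefore $m\ge a-8(m+2)$. This yields $p_g(Y)\le 9m+17$, a contradiction.

So $B$ is contained in fibers of $f\circ\sigma$, and $D\cdot F=K_S\cdot F\le 8$. As $D$ is big, this number is positive and $S$ is of general type. The moving part of $|K_S|$ is the pull-back of a complete linear system of dimension at least $2$ on the base of $f$. By \ref{known}(b) this system is very ample. Hence a general fiber of $\Phi_{|D|}$ lies on a single curve $F$, and $d\le D\cdot F\le 8$.
\end{proof}

When $p_g(Y)$ is small we shall bound the number of singular points instead. The following uniform finiteness statement is needed.

\begin{lem}\label{finite}
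Fix positive numbers $v$, $\mu$ and $m$. Let $(Y,B)$ be a log surface with all $g_i=1$, with $D$ nef and big, and with $D^2\le v$ and $B^2\ge-\mu$. Consider the irreducible curves $C\subset Y$ of geometric genus at most $1$ such that $C\cap B=\emptyset$ and $D\cdot C\le m$. Their number is bounded in terms of $v$, $\mu$ and $m$.
\end{lem}
\begin{proof}
Let $\pi:Y\to X$ be the birational morphism defined by a large multiple of $D$ (\cite{Fuj}). It contracts $B$, because $D$ is nef and $D\cdot B=0$. So $X$ is a normal stable surface, $D=\pi^*K_X$, and $K_X^2$ is a positive integer at most $v$. By Alexeev's theorem \cite{Ale}, stable surfaces with fixed $K^2$ form a bounded family. Hence the surfaces $X$, together with their minimal resolutions $\widetilde X$, are bounded. We have
$$K_{\widetilde X}^2\le v,\qquad K_Y^2=D^2+B^2>-\mu.$$
So $Y$ is obtained from $\widetilde X$ by fewer than $v+\mu$ blow-ups. The divisor $B=\pi^*K_X-K_Y$ is determined by $\pi$. Thus the triples $(Y,B,\pi)$ occur among the fibers of a projective family over a base $W$ of finite type.

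After stratifying $W$, we may choose a relatively ample divisor of the form $H=aD-G$, where $a$ is a positive integer and $G$ is effective and $\pi$-exceptional. The number of $\pi$-exceptional curves is bounded. Any other curve $C$ as in the statement has $H\cdot C\le am$. Being integral, having geometric genus at most $1$ and being disjoint from $B$ are constructible conditions. So these curves are parametrized by a constructible subset $\mathcal C$ of a relative Chow variety of finite type over $W$.

The fiber of $\mathcal C$ over the point corresponding to $(Y,B)$ is finite. Otherwise its curves would contain a family covering $Y$, whose general member $C$ satisfies $K_Y\cdot C\le 2g(C)-2\le 0$. Since $B\cdot C=0$, this contradicts the bigness of $D$. Finally, the finite fibers of $\mathcal C\to W$ have bounded cardinality.
\end{proof}

\begin{prop}\label{number}
Let $m\ge 12$, and let $(Y,B)$ be a log surface with $g_i=1$ and $B_i^2\ge -m$ for all $i$. Assume that $\Phi_{|D|}$ is generically finite and that $p_g(Y)\le c$. Then $k$ is bounded in terms of $m$ and $c$.
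\end{prop}
\begin{proof}
Here $\gamma=0$, so Lemma \ref{chi} gives $\chi\ge 0$. Hence $q=q(Y)\le c+1$ and $\chi\le c+1$. The last map of (\ref{residue}) is a linear map $\C^k\to\C^q$. Its kernel is spanned by vectors with at most $q+1$ nonzero coordinates. So $H^0(D)$ has a basis consisting of forms with poles along at most $c+2$ of the curves $B_i$.

Since $\Phi_{|D|}$ is generically finite, three members of this basis define a dominant map to $\PP^2$. Let $I$ be the set of indices $i$ such that one of these three forms has a pole along $B_i$, and put $B_I=\sum_{i\in I}B_i$. Then $|I|\le 3(c+2)$ and $K_Y+B_I$ is big.

Apply Lemma \ref{nef} to $(Y,B_I)$. We obtain a morphism $\sigma:Y\to Y'$, which is an isomorphism over a neighborhood of $B'=\sigma(B_I)$, such that $D'=K_{Y'}+B'$ is nef and big. By Proposition \ref{volume},
$$D'^2\le 9(c+1)+\frac34m|I|,\qquad B'^2\ge -m|I|.$$
Let $j\notin I$. The curve $\sigma_*B_j$ is disjoint from $B'$. By Lemma \ref{degree} it is nonzero, and
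$$D'\cdot\sigma_*B_j=K_{Y'}\cdot\sigma_*B_j\le K_Y\cdot B_j\le m.$$
Choose an irreducible component $C_j$ of $\sigma_*B_j$. It has geometric genus at most $1$, and $D'\cdot C_j\le m$. Different indices $j$ give different curves. Lemma \ref{finite}, applied to $(Y',B')$, now bounds $k-|I|$.
\end{proof}

\begin{setup}{\bf Proof of Theorem \ref{large}.}
(1) Let $(Y,B)$ be the log surface of $X$, and suppose that the canonical map has degree at least $9$. Proposition \ref{regular} gives $p_g(Y)\le 9m+24$. By Proposition \ref{number}, $k$ is then bounded in terms of $m$. By (\ref{residue}) we have $p_g(X)\le p_g(Y)+k$, so $p_g(X)$ is bounded in terms of $m$ as well.

(2) Keep the notation of \ref{hirz}, and write $F_c=\{x=c\}$ for $c\in E$. We first check that $\Phi_0$ embeds $F_c$ for $c\ne 0$. A section of $D$ which vanishes on $F_c$ has zero residues along $B_2$, $B_3$ and $B_4$, hence also along $B_1$. So it is a multiple of $dx\wedge dy$, and must be zero. Thus $H^0(D)$ restricts to a complete linear system of degree $3$ on the elliptic curve $F_c$, and this system is very ample.

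Choose distinct nonzero points $a_1,\dots,a_{p-3}\in E$ and put
$$T=T^0+F_{a_1}+\dots+F_{a_{p-3}}.$$
By Lemma \ref{cover}(1), $p_g(X(T))=p$. Let $\Phi$ be the canonical map of $X(T)$. We claim that $\Phi$ is birational.

If a $2$-form has a simple pole along a smooth curve, then its pull-back to the blow-up of a point of that curve is regular along the exceptional curve. Hence the canonical forms of $X(T^0)$ are also canonical forms of $X(T)$. So $\Phi_0$ factors through $\Phi$, and $\deg\Phi$ divides $3$.

Let $h$ be a function of degree $2$ on $E$ with simple poles at $0$ and $a_1$. For the same reason, $h(x)\,dx\wedge dy$ is a canonical form of $X(T)$. So $h(x)$ is constant on a general fiber of $\Phi$, and this fiber lies on at most two curves $F_c$. Each of them is embedded by $\Phi_0$. Hence $\deg\Phi\le 2$, and the claim follows.

Finally, let $X=X(\tau_d^{-1}(T))$. By Lemmas \ref{cover} and \ref{isogeny}, $p_g(X)=p$ and the canonical map of $X$ has degree $d$. \qed
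\end{setup}

\section{\bf Examples}

The surfaces constructed so far are birational to abelian surfaces, and their boundaries are disconnected. Our first example shows that the logarithmic canonical degree is unrestricted for affine surfaces too.

\begin{exmp}
Fix $p\ge 3$ and $d\ge 1$, and put $n=p-2$. Let $\Sigma$ be the Hirzebruch surface $\mathbb F_n$, with negative section $C_0$ and fiber $F$. Let $H_1$ and $H_2$ be general members of the very ample system $|C_0+(n+1)F|$. The curve $\Delta=H_1+H_2+C_0$ has simple normal crossings and supports an ample divisor, so $V=\Sigma\setminus\Delta$ is affine. We have
$$K_\Sigma+\Delta\sim C_0+nF.$$
This divisor has $p$ sections, and it maps $\Sigma$ birationally onto a surface of degree $n$.

Let $u$ be a rational function with divisor $H_1-H_2$, and let $U\to V$ be the connected \'etale cover $w^d=u$. The space of logarithmic $2$-forms on $U$ is spanned by eigenvectors $w^j\eta_j$, where $0\le j<d$ and $\eta_j$ is a regular $2$-form on $V$. Along $H_1$, $H_2$ and $C_0$, the condition of having at most logarithmic poles reads
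$${\rm ord}_{H_1}\eta_j+\frac jd\ge-1,\qquad {\rm ord}_{H_2}\eta_j-\frac jd\ge-1,\qquad {\rm ord}_{C_0}\eta_j\ge-1.$$
For $j>0$ this gives $\eta_j\in H^0(K_\Sigma+H_1+C_0)=H^0(-F)=0$. So every logarithmic $2$-form on $U$ comes from $V$. Thus $U$ is a smooth affine surface of logarithmic genus $p$, and its logarithmic canonical map has degree $d$.
\end{exmp}

By \ref{known}(b) and (c), a canonical pencil on a smooth minimal surface of general type with large $p_g$ satisfies $K\cdot F\le 8$. This also fails for stable surfaces when the multiplicities are not bounded.

\begin{exmp}
With the notation of Section 3, fix $p\ge 2$ and $n\ge 1$. Put
$$T=T_2+F_{a_1}+\dots+F_{a_p},$$
where the points $a_j\in E$ are distinct. By Lemma \ref{cover}(1), $p_g(X(T))=p$. So the canonical forms of $X(T)$ are exactly the forms $h(x)\,dx\wedge dy$ with $h\in H^0(E,a_1+\dots+a_p)$.

Let $X=X(\tau_n^{-1}(T))$. Then $p_g(X)=p$, and $|K_X|$ is composed with the pencil of irreducible curves $F=\tau_n^{-1}(F_c)$. These satisfy $K_X\cdot F=n$.
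\end{exmp}

For $p\ge 5$, the largest multiplicity on the surface constructed for Theorem \ref{large}(2) is $d(p-2)$. Taking $d=9$, we see that $N(m)>\lfloor m/9\rfloor+2$ for all $m\ge 27$.

\begin{question}
Can one take $N(m)$ to be linear in $m$ in Theorem \ref{large}(1)?
\end{question}

The bound in Proposition \ref{regular} is already linear. The only ineffective step in our argument is Lemma \ref{finite}, so an explicit form of that lemma would give an explicit $N(m)$.

\begin{thebibliography}{99}

\bibitem{Ale} V. Alexeev, {\it Boundedness and $K^2$ for log surfaces}, Internat. J. Math. {\bf 5} (1994), 779--810.

\bibitem{Bea} A. Beauville, {\it L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. {\bf 55} (1979), 121--140.

\bibitem{Bla} R. Blache, {\it Positivity results for Euler characteristics of singular surfaces}, Math. Z. {\bf 215} (1994), 1--12.

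\bibitem{DS} L. F. Di Cerbo and M. Stover, {\it Multiple realizations of varieties as ball quotient compactifications}, Michigan Math. J. {\bf 65} (2016), 441--447.

\bibitem{Fuj} T. Fujita, {\it Fractionally logarithmic canonical rings of algebraic surfaces}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 30} (1984), 685--696.

\bibitem{Hac} C. D. Hacon, {\it On the degree of the canonical maps of 3-folds}, Proc. Japan Acad. Ser. A Math. Sci. {\bf 80} (2004), 166--167.

\bibitem{Hir} F. Hirzebruch, {\it Chern numbers of algebraic surfaces: an example}, Math. Ann. {\bf 266} (1984), 351--356.

\bibitem{KM} J. Koll\'ar and S. Mori, {\it Birational geometry of algebraic varieties}, Cambridge Tracts in Math. {\bf 134}, Cambridge Univ. Press, 1998.

\bibitem{Lau} H. B. Laufer, {\it On minimally elliptic singularities}, Amer. J. Math. {\bf 99} (1977), 1257--1295.

\bibitem{LR} W. Liu and S. Rollenske, {\it Geography of Gorenstein stable log surfaces}, Trans. Amer. Math. Soc. {\bf 368} (2016), 2563--2588.

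\bibitem{MP} M. Mendes Lopes and R. Pardini, {\it On the degree of the canonical map of a surface of general type}, arXiv:2103.01912.

\bibitem{Miy} Y. Miyaoka, {\it The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. {\bf 268} (1984), 159--171.

\bibitem{Per} U. Persson, {\it Double coverings and surfaces of general type}, Algebraic geometry (Troms\o, 1977), Lecture Notes in Math. {\bf 687}, Springer, 1978, 168--195.

\bibitem{Rit} C. Rito, {\it Surfaces with canonical map of maximum degree}, J. Algebraic Geom. {\bf 31} (2022), 127--135.

\bibitem{Sak} F. Sakai, {\it Semi-stable curves on algebraic surfaces and logarithmic pluricanonical maps}, Math. Ann. {\bf 254} (1980), 89--120.

\bibitem{Sto} M. Stover, {\it Cusp and $b_1$ growth for ball quotients and maps onto $\Z$ with finitely generated kernel}, Indiana Univ. Math. J. {\bf 70} (2021), 213--233.

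\bibitem{TZ} S. Tsunoda and D.-Q. Zhang, {\it Noether's inequality for non-complete algebraic surfaces of general type}, Publ. Res. Inst. Math. Sci. {\bf 28} (1992), 21--38.

\bibitem{X1} G. Xiao, {\it L'irr\'egularit\'e des surfaces de type g\'en\'eral dont le syst\`eme canonique est compos\'e d'un pinceau}, Compositio Math. {\bf 56} (1985), 251--257.

\bibitem{X2} G. Xiao, {\it Algebraic surfaces with high canonical degree}, Math. Ann. {\bf 274} (1986), 473--483.

\end{thebibliography}

\end{document}
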